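\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{The exact rate of decay of waves in gravitational solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study massless scalar waves on the nonsupersymmetric $SU(2)\times U(1)$ invariant solitons of five-dimensional minimal supergravity. Gunasekaran and Kunduri showed that the uniform decay of local energy on these spacetimes is no better than logarithmic along a sequence of times. We determine the optimal rate at all large times. With a loss of $k$ derivatives it is $\A^{2k}(\log t+2\log\log t+O(1))^{-2k}$, where $\A$ is a tunnelling action which we compute in closed form. Up to $o(1)$, the bounded term is an explicit nonconstant periodic function of $\log t+2\log\log t$. We also give a necessary and sufficient integral test for how slowly a single solution can decay. The proof shows that the rate is set by one sequence of modes trapped at the bolt.
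\end{abstract}

\maketitle

\section{Introduction}

Five-dimensional supergravity has smooth, stationary, asymptotically flat solutions of positive mass which contain no black hole. These gravitational solitons are held in equilibrium by flux through nontrivial two-cycles \cite{GW}. A first test of their stability is the long time behaviour of solutions to
\begin{equation}\label{wave}
\Box_g\Phi=0 .
\end{equation}
The main obstruction to decay is stable trapping. A high frequency wave can follow null geodesics that lie in a potential well, and it then escapes only by tunnelling.

Burq \cite{Burq} proved that local energy decays logarithmically outside any compact obstacle. His result has the following extension to stationary spacetimes, which we state in a special case.

\begin{theorem}[Moschidis \cite{Mos}]\label{thm:mos}
Consider a globally hyperbolic, asymptotically flat spacetime of dimension at least four with an everywhere timelike stationary Killing field. For $k\ge1$, the local energy of a solution of \eqref{wave} with data supported in a fixed compact set is at most $C_k(\log(2+t))^{-2k}$ times the initial energy of its first $k$ derivatives.
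\end{theorem}

Lower bounds of the same order have been obtained from quasimodes for Kerr--AdS black holes \cite{HS}, ultracompact stars \cite{Keir1} and black rings \cite{Ben}; see \cite{Keir2} for supersymmetric microstate geometries. The work closest to ours concerns the solitons described in \S\ref{sec:metric}. We write $E_\Omega$ for the energy in a region $\Omega$ and $E_{k+1}$ for the total energy of the derivatives of order at most $k$.

\begin{theorem}[Gunasekaran--Kunduri \cite{GK}]\label{thm:gk}
On these solitons, if $\Omega$ is a neighbourhood of the trapped region and $k\geq1$, then
\[
\limsup_{t\to\infty}\,\sup_{\Phi\ne0}\,(\log(2+t))^{2k}\frac{E_\Omega[\Phi](t)}{E_{k+1}[\Phi](0)}>0 .
\]
\end{theorem}

These two theorems fix the power of the logarithm. They leave open whether the rate has an asymptotic value, what that value is, and which waves attain it. We answer these questions and find the next two terms as well.

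The solitons differ only by scale, and we use units in which their length parameter $j$ equals $1$. Let $a=2\cos(\pi/9)-1$ be the positive root of $(1-a)(2+a)^2=1$, and put
\begin{equation}\label{constants}
\nu=\frac{a}{2+a},\quad \rho=a^2(2+a),\quad \lambda=\sqrt{\frac\rho\nu},\quad \kappa=\sqrt{\rho^2-\nu},\quad
\A=\rho\log\frac{\rho+\kappa}{\rho-\kappa}-2\kappa\approx4.91 .
\end{equation}
A spatial slice contains a distinguished two-sphere, the bolt, which carries trapped null geodesics. Let $K$ and $\Omega$ be any bounded open neighbourhoods of the bolt. With $T=\partial_t$ and $E$ the conserved energy, define
\[
\mathcal E_k[\Phi]=\sum_{i=0}^kE[T^i\Phi],\qquad D_k(t)=\sup_{\Phi\neq0}\frac{E_\Omega[\Phi](t)}{\mathcal E_k[\Phi]} ,
\]
where $\Phi$ runs over the solutions with smooth data supported in $K$. Some localization of the data is necessary, since otherwise a wave can be sent in from far away. Our main result is the following.

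\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer, and set
\[
\tau=\log t+2\log\log t+\log\frac{4\kappa^4}{k\rho\A},\qquad
\mathcal Z=\A\Big(\frac{2\mathbb Z+1}{\lambda}+\frac{\kappa}{\lambda^2}\Big),\qquad
\mathcal P(\tau)=\min_{z\in\mathcal Z}\big(z-\tau+e^{\tau-z}\big).
\]
Then, as $t\to\infty$,
\begin{equation}\label{main}
D_k(t)=\left(\frac{\A}{\tau+\mathcal P(\tau)+o(1)}\right)^{2k}.
\end{equation}
In particular $\lim_{t\to\infty}(\log t)^{2k}D_k(t)=\A^{2k}$.
\end{theorem}

The function $\mathcal P$ is continuous and has period $2\A/\lambda$. It equals $1$ on $\mathcal Z$ and is larger elsewhere, so the third term really oscillates. None of the three terms depends on $K$ or $\Omega$.

A sharp constant requires a choice of norm, and we have chosen the conserved one. Since $T$ is timelike, elliptic regularity shows that $\mathcal E_k$ is equivalent to the squared $H^{k+1}\times H^k$ norm on data supported in $K$. Theorem \ref{thm:main} therefore contains Theorem \ref{thm:gk}, with $\liminf$ in place of $\limsup$, and also Theorem \ref{thm:mos} for these spacetimes. Neither is used in the proof.

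The solution which nearly attains $D_k(t)$ changes with $t$. For a single solution the rate is characterized by an integral test.

\begin{theorem}\label{thm:single}
Let $\mathcal X_k$ be the completion in the norm $\mathcal E_k^{1/2}$ of the solutions with smooth data supported in $K$. Every $\Phi\in\mathcal X_k$ satisfies
\[
\int_e^\infty E_\Omega[\Phi](t)\,(\log t)^{2k-1}\frac{\td t}{t}\le C\,\mathcal E_k[\Phi].
\]
Conversely, if $h>0$ is nonincreasing and $\int_e^\infty h(t)(\log t)^{2k-1}t^{-1}\td t<\infty$, then some $\Phi\in\mathcal X_k$ has $E_\Omega[\Phi](t)\ge h(t)$ for all large $t$.
\end{theorem}

We know of no earlier computation of the sharp constant on a spacetime with stable trapping, but several of the ideas involved are established. The link between resonance widths and Agmon distances is due to Helffer and Sj\"ostrand \cite{HeSj}, and semiclassical Breit--Wigner formulas were proved in \cite{GMR}. Datchev and Jin \cite{DJ} used Agmon distances of effective radial potentials to bound resolvents from below. Gannot \cite{Gan} constructed exponentially long lived quasinormal modes on Schwarzschild--AdS. A radial equation of the same form as ours was treated by formal WKB and matching methods in \cite{CDHM}. Finally, Rozendaal, Seifert and Stahn \cite{RSS} found the exact leading decay rate of semigroups of normal operators.

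Here the local evolution is not a normal semigroup, and the upper bound must hold for all modes at once, with an error that is only polynomial in $\log t$. The key geometric fact is Lemma \ref{lem:action}: the tunnelling action per unit frequency is largest at the bolt. We then show that the slowest modes have frequencies $\omega\in\A^{-1}\mathcal Z+o(1)$ and damping rates $\gamma\sim4\kappa^4\rho^{-1}\omega e^{-\A\omega}$. Formula \eqref{main} results from maximizing $\omega^{-2k}e^{-2\gamma t}$ over these modes. Our results are linear; for nonlinear effects of stable trapping see \cite{KM}.

The paper is arranged as follows. We describe the spacetime in \S\ref{sec:metric} and separate variables in \S\ref{sec:sep}. The tunnelling action is maximized in \S\ref{sec:action}, and \S\ref{sec:uniform} bounds the decay of an arbitrary mode in terms of its action. The modes at the bolt are analysed in \S\ref{sec:bolt}. Both theorems are proved in \S\ref{sec:rate}.

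\section{The soliton spacetime}\label{sec:metric}

\subsection{Metric and parameters}
The solutions are those of \cite{CCBM}; their global structure is discussed in \cite{GW,GK}. Let $\sigma_i$ be left-invariant one-forms on $SU(2)$ such that $\frac14\sum\sigma_i^2$ is the unit round metric, and let $\mathsf L_i$ be the dual vector fields. The metric is
\[
g=-\frac{r^2W}{4b^2}\td t^2+\frac{\td r^2}{W}+\frac{r^2}{4}(\sigma_1^2+\sigma_2^2)+b^2(\sigma_3+f\,\td t)^2 .
\]
Put $y=r^2\ge a$ and $Q=y^2+ay+a^3$. For $j=1$ and $r_0^2=a$, the functions in \cite[\S2]{GK} factor as
\[
W=\frac{(y-a)(y-a+\nu)}{y^2},\qquad 4b^2=\frac{(y-a)Q}{y^2},\qquad f=-\frac{2a^3}{Q}.
\]
The orbits of $\mathsf L_3$ collapse at the bolt $y=a$, and the equation defining $a$ is the condition that they do so smoothly. The slices of constant $t$ are asymptotically flat Cauchy surfaces diffeomorphic to $\mathbb R^4\#\mathbb{CP}^2$.

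The equation for $a$ gives $\nu=2a-a^2-a^3$ and $\nu^2=a^2-a^3$. Expanding both sides then proves
\begin{equation}\label{identity}
y^3(y-a+\nu)-a^6(y-a)=Q\,(y^2W+\nu^2).
\end{equation}
Consequently $g(T,T)=-W-\nu^2/y^2<0$ everywhere. We also record that $Q(a)=\nu\lambda^2$ and, by \eqref{identity}, $Q(a-\nu)=\nu\rho^2$.

\subsection{Conserved energy}
The energy associated with $T$ is
\[
E_\Omega[\Phi](t)=\frac12\int_\Omega\big(-g^{tt}|\partial_t\Phi|^2+g^{ij}\partial_i\Phi\,\partial_j\bar\Phi\big)\sqrt{-g}\;\td^4x .
\]
Its density is positive definite and the total energy $E$ is conserved. We allow complex solutions. This does not change $D_k$, because energies split into those of the real and imaginary parts.

Complete the smooth compactly supported data $\ff=(\Phi,T\Phi)|_{t=0}$ in the norm $\norm\ff^2=E[\Phi]$. On this Hilbert space the evolution is a unitary group $e^{-itH}$. The smooth compactly supported data are invariant under the group, so they form a core for the self-adjoint operator $H$. We have $E[T^i\Phi]=\norm{H^i\ff}^2$.

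\section{Separation of variables and spectral representation}\label{sec:sep}

\subsection{Separation of variables}
The Wigner functions $Y$ form an orthogonal basis of $L^2(S^3)$ with
\[
\mathsf L_3Y=\tfrac{in}{2}Y,\qquad 4\textstyle\sum_i\mathsf L_i^2Y=-\ell(\ell+2)Y,\qquad n\in\mathbb Z,\quad \ell\in|n|+2\mathbb N_0 .
\]
We call the space of data proportional to a given $Y$ a \emph{sector}. The projection onto a sector is a weighted average over isometries. It therefore commutes with $H$ and preserves smoothness and radial bounds on the support.

For $\Phi=e^{-i\omega t}R\,Y$, equation \eqref{wave} reads
\[
4\partial_y(y^2W\partial_yR)+\Big[\frac{Q}{y-a+\nu}\Big(\omega-\frac{na^3}{Q}\Big)^2-\frac{n^2y^3}{(y-a)Q}+n^2-\ell(\ell+2)\Big]R=0 .
\]
By \eqref{identity} the coefficient of $n^2$ in the bracket is $-\nu^2/(y^2W)$. Introduce
\[
x=\frac{y-a}{\nu}\in(0,\infty),\qquad s=\frac12\log\frac{x}{1+x}\in(-\infty,0),
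\]
and write a dot for $\partial_s=2x(1+x)\partial_x$. We label points by $x$ or by $s$ as convenient. The equation becomes
\begin{equation}\label{radial}
P_\omega R:=-\ddot R+\Pi R=0,\qquad \Pi=V+2\omega B-\omega^2M,
\end{equation}
where
\[
V=n^2+\ell(\ell+2)x(1+x),\qquad B=\rho nx,\qquad M=\frac{xQ}{\nu}=x\big(\lambda^2(1+x)-\kappa^2x+\nu x^2\big)>0 .
\]
After normalizing $Y$, the energy and the generator in a sector are
\[
\norm\ff^2=\int\big(|\dot f_0|^2+V|f_0|^2+M|f_1|^2\big)\td s,\qquad
H\ff=i\big(f_1,\;M^{-1}(\ddot f_0-Vf_0-2iBf_1)\big).
\]

Fix $x_0>0$, and let $\norm\cdot_\loc^2$ be the energy in $\{x\le x_0\}$. Different sectors are orthogonal for this seminorm too. From now on, unless stated otherwise, $\ff$ denotes smooth data in one sector with support in $\{x\le x_0\}$. Constants may depend on $x_0$ and $k$.

The first lemma disposes of large angular momenta and small frequencies.

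\begin{lemma}\label{lem:soft}
We have $\norm\ff\le C(1+\ell)^{-k}\norm{H^k\ff}$, and $\norm{1_{[-\epsilon,\epsilon]}(H)\ff}\le C\epsilon\norm\ff$ for all $\epsilon>0$.
\end{lemma}

\begin{proof}
If $u$ vanishes for large $x$, then
\[
\int_{x\le x_0}x|u|^2\,\td s\le C(1+\ell)^{-2}\int(|\dot u|^2+V|u|^2)\,\td s .
\]
For $\ell\ge1$ this follows from $V\ge\ell(\ell+2)x$, and for $\ell=0$ from $|u(s)|^2\le|s|\int|\dot u|^2$. Let $\uu=(u_0,u_1)$ be smooth and compactly supported, and write $H\uu=i(u_1,u_2)$. Integration by parts gives
\[
\langle\uu,\ff\rangle=\int\big(-(Mu_2+2iBu_1)\bar f_0+Mu_1\bar f_1\big)\td s .
\]
On the support of $\ff$ we have $M\le Cx$ and $|B|\le C\ell x$. Hence $|\langle\uu,\ff\rangle|\le C(1+\ell)^{-1}\norm{H\uu}\norm\ff$, and this extends to all $\uu$ in the domain of $H$. Taking $\uu=\ff$ and iterating gives the first bound. Taking $\uu=1_{[-\epsilon,\epsilon]}(H)\ff$ gives the second.
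\end{proof}

Complex conjugation changes the signs of $n$ and $H$. It will therefore suffice to study positive frequencies.

\subsection{Regular and outgoing solutions}
The regular solution of \eqref{radial} is $R_0=e^{|n|s}u$, where
\begin{equation}\label{volt0}
u(s)=1+\int_{-\infty}^s\frac{1-e^{-2|n|(s-s')}}{2|n|}\,(\Pi(s')-n^2)\,u(s')\,\td s' .
\end{equation}
The kernel is read as $s-s'$ when $n=0$, and it is always at most $s-s'$. By Frobenius theory $R_0$ is $x^{|n|/2}$ times an analytic function of $x$ and $\omega$, so $R_0Y$ is smooth at the bolt.

To define the outgoing solution, put $\zeta=\omega\sqrt{\nu x}$ and $J=\dot\zeta=(1+x)\zeta$. For $R=J^{-1/2}u$ the equation is $\partial_\zeta^2u+u=qu$, with
\[
q=1+\Pi/J^2+J^{-1/2}\partial_\zeta^2J^{1/2}=O(\zeta^{-2}).
\]
We let $R_+=J^{-1/2}u$, where
\begin{equation}\label{volt+}
u(\zeta)=e^{i\zeta}+\int_\zeta^\infty\sin(\zeta'-\zeta)\,q(\zeta')u(\zeta')\,\td\zeta' .
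\end{equation}
Integrating along the ray through $\zeta$ defines $R_+$ continuously for $\Re\omega>0$, $\Im\omega\ge0$.

Write $\{u,v\}=u\dot v-\dot uv$ and $\W=\{R_0,R_+\}$. For $\omega>0$ the solution $R_0$ is real and
\begin{equation}\label{flux}
\Im(\bar R_+\dot R_+)=1,\qquad\text{so that}\qquad R_0=-\Im(\overline{\W}R_+).
\end{equation}
In particular $\W\ne0$. We put
\[
\phi=R_0/\W,\qquad \ee_\omega=(\phi,-i\omega\phi),\qquad G(s,s')=-\phi(\min(s,s'))\,R_+(\max(s,s')).
\]
Thus $G$ is the outgoing Green function of $P_\omega$.

\begin{lemma}
For $\psi\in C_c((0,\infty))$ we have, locally in space,
\begin{equation}\label{stone}
\psi(H)\ff=\int\psi(\omega)\,\langle\ff,\ee_\omega\rangle\,\ee_\omega\,\frac{\td\omega}{\pi\omega}.
\end{equation}
\end{lemma}

\begin{proof}
The equation $(H-\omega)\uu=\ff$ is equivalent to
\[
P_\omega u_0=f_\omega:=iMf_1+(\omega M-2B)f_0,\qquad u_1=-i(f_0+\omega u_0).
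\]
Let $\Re\omega>0$ and $\Im\omega>0$. Then $\W\neq0$, since $H$ has no nonreal eigenvalue. Solutions of \eqref{radial} independent of $R_0$ have infinite energy at the bolt, and those independent of $R_+$ grow exponentially at infinity. Hence $u_0=\int Gf_\omega\,\td s'$. At $\bar\omega$ the kernel is $\bar G$. For real $\omega$, \eqref{flux} gives $\Im G(s,s')=\phi(s)\bar\phi(s')$, and integration by parts gives $\langle\ff,\ee_\omega\rangle=\omega\int f_\omega\bar\phi\,\td s$. Stone's formula now yields \eqref{stone}.
\end{proof}

\section{Trapping and the tunnelling action}\label{sec:action}

Let $\omega>0$. The classically allowed region is $\{\Pi<0\}$. Define
\[
x_1=\inf\{x>0:\Pi(x)<0\},\qquad S(x,x')=\Big|\int_x^{x'}\sqrt{\Pi_+}\,\td s\Big|,\qquad S=S(x_1,\infty),
\]
where $\Pi_+=\max(\Pi,0)$. So $S$ is the action of the barrier that separates the innermost allowed region from infinity. Put
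\[
\beta=\frac{\lambda^2\omega^2-\ell(\ell+2)-2\rho n\omega}{2\kappa\omega},\qquad v=\sqrt{\kappa^2-\nu x},\qquad x_*=\frac{\kappa^2}{\nu}.
\]
Then
\begin{equation}\label{Pi}
\Pi=\omega^2x^2(\kappa^2-\nu x)-2\omega x\big(\kappa\beta(1+x)+\rho nx\big)+n^2 .
\end{equation}
Using $v$ as the variable of integration, one finds
\begin{equation}\label{integrals}
\int_0^{x_*}\frac{v\,\td x}{1+x}=\A,\qquad
\int_0^{x_*}\frac{\rho\,\td x}{(1+x)v}=\log\frac{\rho+\kappa}{\rho-\kappa},\qquad
\int_x^{x_*}\frac{\kappa\,\td x'}{x'v(x')}=\log\frac{(\kappa+v(x))^2}{\nu x}.
\end{equation}

\begin{lemma}[Maximal action]\label{lem:action}
For all $\ell$, $n$ and $\omega>0$ we have $2S\le\A\omega$. Moreover, for each $m>0$ there is $N_0$ such that, for large $\omega$,
\[
e^{2S}\le\omega^{-m}e^{\A\omega}\qquad\text{unless } |n|\le N_0\text{ and }|\beta|\le N_0 .
\]
\end{lemma}

\begin{proof}
We may assume $S>0$. The cubic $\Pi$ is nonnegative at $0$ and negative for large $x$, so
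\[
\Pi=\nu\omega^2(x-x_1)(x-x_2)(x_3-x),\qquad 0\le x_1<x_2<x_3 .
\]
Now $\Pi(0)=n^2$ and $\Pi(-1)=(n-\rho\omega)^2$. Since $\rho\omega\ge|n-\rho\omega|-|n|$, we obtain
\begin{align*}
\sqrt{1+x_*}=\frac{\rho}{\sqrt\nu}&\ge\sqrt{(1+x_1)(1+x_2)(1+x_3)}-\sqrt{x_1x_2x_3}\\
&\ge\sqrt{1+x_3}\,\Big(\sqrt{(1+x_1)(1+x_2)}-\sqrt{x_1x_2}\Big)\ \ge\ \sqrt{1+x_3}.
\end{align*}
The last step is the Cauchy--Schwarz inequality. Thus $x_3\le x_*$, and $\Pi\le\omega^2x(x-x_2)v^2$ on $[x_2,x_3]$. It follows that
\begin{equation}\label{Sbound}
2S\le\omega\int_{x_2}^{x_*}\sqrt{1-\frac{x_2}{x}}\;\frac{v\,\td x}{1+x}\le\A\omega .
\end{equation}

Let $N_1=2(m+1)/\kappa$. The integral in \eqref{Sbound} decreases with $x_2$, so if $x_2\ge N_1/\omega$ we may replace $x_2$ by $N_1/\omega$. The inequality $\sqrt{1-u}\le1-u/2$ and \eqref{integrals} then give $2S\le\A\omega-(m+1)\log\omega+O(1)$. If instead $x_2<N_1/\omega$, the two lowest coefficients of $\Pi$ give
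\[
n^2=\nu\omega^2x_1x_2x_3\le\kappa^2N_1^2,\qquad 2\kappa|\beta|=\nu\omega(x_1x_2+x_1x_3+x_2x_3)\le3\kappa^2N_1 .
\]
Any $N_0\ge2\kappa N_1$ will do.
\end{proof}

\section{Decay estimates uniform in the mode}\label{sec:uniform}

Let $L$ be a large parameter, which will later be $\log t$. In this section
\begin{equation}\label{range}
\ell\le L^2,\qquad \omega\in I=[L^{-k-3},L^2].
\end{equation}
The exponent in a bound $L^C$ depends only on $k$ and may change from line to line.

We have $|\Pi-n^2|+|\partial_\omega\Pi|\le L^Cx$ for $x\le1$. For $x\ge1$ we have $|q|+|\partial_\omega q|\le L^C\zeta^{-2}$, the derivative being taken at fixed $\zeta$. Iterating \eqref{volt0} and \eqref{volt+}, we can therefore choose $X$, a fixed large power of $L$, with the following properties:
\begin{itemize}
\item[(a)] for $x\le1/X$ we have $\frac23\le e^{-|n|s}R_0\le\frac43$, and $\dot R_0$, $\partial_\omega R_0$, $\partial_\omega\dot R_0$ are $O(L^C)$;
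\item[(b)] $\Pi<0$ for $x\ge X$, and at $x=X$ the functions $R_+$, $\dot R_+$ and their first $\omega$ derivatives are $O(L^C)$.
\end{itemize}

\begin{lemma}\label{lem:transfer}
If $P_\omega u=0$ and $x,x'\in[1/X,X]$, then $(|u|+|\dot u|)(x)\le L^Ce^{S(x,x')}(|u|+|\dot u|)(x')$.
\end{lemma}

\begin{proof}
Put $\mu=(1+|\Pi|)^{1/2}$ and $\mathsf e=|\dot u|^2+\mu^2|u|^2$. Since $\Pi+\mu^2=1+2\Pi_+$, we have
\[
|\dot{\mathsf e}|\le\big(2\sqrt{\Pi_+}+1+2|\dot\mu|/\mu\big)\,\mathsf e .
\]
The interval has length $O(\log L)$ in $s$. On it $1\le\mu\le L^C$, and $\mu$ has at most six intervals of monotonicity. So $\log\mu$ has variation $O(\log L)$, and Gronwall's inequality gives the result.
\end{proof}

We pass from pointwise bounds to energy bounds as follows. Let $u$ be $x^{|n|/2}$ times a smooth function. Multiply $P_\omega u$ by $\chi^2\bar u$, where $\chi$ is a cutoff equal to $1$ for $x\le x_0$ and to $0$ for $x\ge x_0+1$, and integrate by parts. Since $|\Pi-V|\le L^Cx$, we get
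\begin{equation}\label{cacc}
\norm{(u,0)}_\loc+\norm{(0,u)}_\loc\le L^C\sup_{x\le x_0+1}\big(|u|+x^{-1}|P_\omega u|\big).
\end{equation}

Define
\[
N(\omega)=\sup_{x\le X}|\phi|,\qquad \G(\omega)=1+N(\omega)e^{S}.
\]

\begin{lemma}\label{lem:eigen}
In the range \eqref{range},
\[
\G\le L^Ce^{2S},\qquad \norm{\ee_\omega}_\loc\le L^CN,\qquad \norm{\partial_\omega\ee_\omega}_\loc\le L^C\G N,\qquad \int_IN^2\,\td\omega\le L^C .
\]
\end{lemma}

\begin{proof}
Let $\hat x=\max(x_1,1/X)$, with coordinate $\hat s$. By (b), Lemma \ref{lem:transfer} and \eqref{flux},
\begin{equation}\label{Rplus}
|\phi|\le|R_+|\le L^Ce^S\qquad\text{on }[\hat x,X].
\end{equation}
We also have
\begin{equation}\label{mono}
0<R_0(s')\le2R_0(s)\qquad\text{for }s'\le s\le\hat s .
\end{equation}
This follows from (a) if $\hat x=1/X$. Otherwise $\Pi\ge0$ up to $\hat x$, so $R_0$ is convex and nondecreasing there. Hence $N\le L^Ce^S$, which is the first bound. The second follows from \eqref{cacc}.

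For $s\le\hat s$, reduction of order gives
\[
R_+(s)=\frac{R_0(s)}{R_0(\hat s)}R_+(\hat s)-\W R_0(s)\int_s^{\hat s}R_0^{-2}.
\]
By \eqref{mono}, $|G(s,s')|\le2N|R_+(\hat s)|+4|s|$ when $s'\le s\le\hat s$. Together with \eqref{Rplus} this shows
\[
|G(s,s')|\le L^C\G\,\big(1+\min(|s|,|s'|)\big)\qquad\text{for }x,x'\le X .
\]
Next we claim that, for $x\le X$,
\[
\partial_\omega\phi=-\int_{x'\le X}G(\cdot,s')\,(\partial_\omega\Pi)\phi\,\td s'-\{\phi,\partial_\omega R_+\}(X)\,\phi .
\]
Both sides solve $P_\omega u=-(\partial_\omega\Pi)\phi$ and are bounded at the bolt. Differentiating $\{\phi,R_+\}=1$ shows that they have the same Wronskian with $R_+$ at $X$, which proves the claim. Since $|\partial_\omega\Pi|\le L^Cx$, we obtain $|\partial_\omega\phi|\le L^C\G N$. Now \eqref{cacc} gives the third bound.

For the last bound, note that $|\ddot\phi|\le L^CN$ on $[1/X,X]$, and hence $|\dot\phi|\le L^CN$ there. By (a), $|\phi|\ge N/2$ at some point of this interval. Divide it, independently of $\omega$, into at most $L^C$ pieces of equal length in $s$, on each of which $\phi$ varies by at most $N/4$. On each piece choose a smooth bump $0\le\chi_i\le L^C$ of integral one, and put $\ff_i=(0,\chi_i/M)$. Then $\norm{\ff_i}\le L^C$ and
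\[
\frac{N^2}{16}\le\sum_i\Big|\int\chi_i\bar\phi\,\td s\Big|^2=\omega^{-2}\sum_i|\langle\ff_i,\ee_\omega\rangle|^2 .
\]
Formula \eqref{stone} holds for any compact support, and it gives $\int_I|\langle\ff_i,\ee_\omega\rangle|^2(\pi\omega)^{-1}\td\omega\le\norm{\ff_i}^2$. Summing over $i$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:nonres}
For $\ell\le L^2$, $t>0$ and $\psi\in C^1(\mathbb R)$ supported in $I$,
\[
\norm{e^{-itH}\psi(H)\ff}_\loc\le\frac{L^C}{t}\,\sup\big(|\psi'|+|\psi|\G\big)\,\norm\ff .
\]
\end{prop}

\begin{proof}
Apply \eqref{stone} to $e^{-it\omega}\psi$ and integrate by parts once. By Lemma \ref{lem:eigen} the new integrand has local norm at most $t^{-1}L^C(|\psi'|+|\psi|\G)N^2\norm\ff$. The integral of $N^2$ is at most $L^C$.
\end{proof}

Thus every mode has left the region $x\le x_0$ by the time $L^Ce^{2S}$. It matters that $N^2$ was integrated: its pointwise bound would have doubled the exponent.

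\section{Modes trapped at the bolt}\label{sec:bolt}

We now treat the exceptional modes of Lemma \ref{lem:action}. Fix $n$ and a noninteger $N_0>1$, and let $\ell\to\infty$ with $\ell$ comparable to $L$. Constants and exponents in this section may depend on $n$ and $N_0$. The \emph{window} is the interval of positive frequencies on which $|\beta|\le N_0$. On it,
\[
\omega=\ell/\lambda+O(1),\qquad \partial_\omega\beta=\lambda^2/\kappa+O(\ell^{-1}).
\]
All error terms below are uniform on the window.

\subsection{The model problem}
Put $\xi=\kappa\ell x/\lambda$. By \eqref{Pi},
\begin{equation}\label{scaled}
\Pi=n^2-2\beta\xi+\xi^2+O\big(\ell^{-1}\xi(1+\xi^2)\big),
\end{equation}
and the error obeys the same bound after a $\beta$ derivative. The limiting equation
\[
(2\xi\partial_\xi)^2w=(n^2-2\beta\xi+\xi^2)w
\]
is that of a planar harmonic oscillator. With $\alpha=(|n|+1-\beta)/2$, it is solved by the Kummer functions
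\[
w_0=\xi^{|n|/2}e^{-\xi/2}\,{}_1F_1(\alpha,|n|+1,\xi),\qquad w_+=\xi^{|n|/2}e^{-\xi/2}\,\mathsf U(\alpha,|n|+1,\xi).
\]
We use the following standard facts \cite[\S13.2]{DLMF}. The solutions bounded as $\xi\to\infty$ are the multiples of $w_+$, and
\begin{equation}\label{kummer}
w_+\sim\xi^{(\beta-1)/2}e^{-\xi/2},\qquad 2\xi\,(w_0\partial_\xi w_+-w_+\partial_\xi w_0)=-\frac{2\,|n|!}{\Gamma(\alpha)} .
\end{equation}
This Wronskian vanishes exactly at $\beta_p=2p+|n|+1$, $p\in\mathbb N_0$, where its $\beta$ derivative is $(-1)^pp!\,|n|!$. At $\beta_p$ the function ${}_1F_1$ is a polynomial and
\begin{equation}\label{laguerre}
w_+=(-1)^p\frac{(p+|n|)!}{|n|!}\,w_0 .
\end{equation}

We multiply $R_0$ by $(\kappa\ell/\lambda)^{|n|/2}$, which rescales $\W$ and leaves $\phi$ unchanged. By \eqref{volt0} and \eqref{scaled}, $(R_0,\dot R_0)$ then converges to $(w_0,2\xi\partial_\xi w_0)$ for bounded $\xi$, together with its first $\beta$ derivative.

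\subsection{The outgoing solution in the barrier}
Fix a large constant $\xi_c$, and let $x_c$ be the corresponding value of $x$. It does not depend on $\omega$. We take $\xi_c$ so large that $\Pi$ is comparable to $\xi^2$ on $[x_c,x_*/2]$ and $w_+>0$ on $[\xi_c,\infty)$. Put $U=R_+/R_+(x_c)$.

\begin{lemma}\label{lem:wkb}
On $[x_c,x_*/2]$ we have $|U|+|\dot U|\le Ce^{-c\xi}$. As a function of $\beta$, $\dot U(x_c)$ converges in $C^1$ to $(2\xi\partial_\xi w_+/w_+)(\xi_c)$. Finally,
\begin{equation}\label{Z}
|R_+(x_c)|=(1+o(1))\,Z\,w_+(\xi_c),\qquad
Z^2=e^{\A\omega}\Big(\frac{4\kappa^3\omega}{\nu}\Big)^{-\beta}\Big(\frac{\rho-\kappa}{\rho+\kappa}\Big)^n,
\end{equation}
and $S(1/X,X)=\frac12\A\omega+O(\log\ell)$.
\end{lemma}

\begin{proof}
We use two results from \cite{Olver}.

The first is the Liouville--Green theorem \cite[Ch.~6, Theorems 2.1 and 2.2]{Olver}. On an interval where $\Pi\neq0$ there are solutions $|\Pi|^{-1/4}\exp(\pm\int\sqrt\Pi\,\td s)(1+O(\mathcal V))$, with logarithmic derivatives $\pm\sqrt\Pi\,(1+O(\mathcal V+|\dot\Pi||\Pi|^{-3/2}))$, provided these errors are small. Here
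\[
\mathcal V=\int|\Pi|^{-1/4}\,\big|\partial_s^2|\Pi|^{-1/4}\big|\,\td s
\]
is taken from the end at which the exponential is smallest, or from either end if $\Pi<0$.

The second is the turning point theorem \cite[Ch.~11, Theorem 3.1]{Olver}. Suppose that on a compact interval $\omega^{-2}\Pi$ converges smoothly to a function with a single zero, which is interior and has negative slope. Define $\Xi$ by $\frac23\Xi^{3/2}=\int_s^{s_3}\sqrt\Pi\,\td s$, where $s_3$ is the zero of $\Pi$. Then there are solutions equal to $(\Xi/\Pi)^{1/4}\mathrm{Ai}(\Xi)$ and $(\Xi/\Pi)^{1/4}\mathrm{Bi}(\Xi)$ up to errors $O(\omega^{-1})$ relative to the envelopes of the Airy functions, and likewise for the derivatives.

For $x\ge2x_*$ the function $-\Pi$ is comparable to $\omega^2x^3$, and $\mathcal V=O(\omega^{-1})$. By \eqref{volt+}, $R_+$ is the outgoing Liouville--Green solution normalized at infinity, times a constant of modulus one. On $[x_*/2,2x_*]$ there is one turning point $x_3=x_*+O(\omega^{-1})$. Matching at $2x_*$ shows that, up to a constant phase, $R_+$ has coefficients $\sqrt\pi+o(1)$ and $i\sqrt\pi+o(1)$ with respect to the $\mathrm{Bi}$ and $\mathrm{Ai}$ solutions. On $[x,x_*/2]$, with $x\ge x_c$, we have $\mathcal V=O(\xi^{-1})$. Matching at $x_*/2$ therefore gives, on $[x_c,x_*/2]$,
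\begin{equation}\label{LG}
|R_+|=\Pi^{-1/4}e^{S(x,x_3)}\big(1+O(\xi^{-1})+o(1)\big),\qquad |\dot R_+|\le C\xi|R_+| .
\end{equation}
As $S(x_c,x)\ge c(\xi-\xi_c)$, this proves the first assertion. With (b) and Lemma \ref{lem:transfer}, it also gives $|U|\le e^{-c\ell}$ on $[x_*/2,X]$.

Along any sequence with $\ell\to\infty$ and $\beta$ convergent, each limit point of $U$ is a bounded solution of the model equation equal to $1$ at $\xi_c$. Hence $U\to w_+/w_+(\xi_c)$ in $C^1_{\loc}([\xi_c,\infty))$, uniformly in $\beta$. Integrating $\partial_s\{R_+,\partial_\omega R_+\}=(\partial_\omega\Pi)R_+^2$ gives
\[
\partial_\omega\dot U(x_c)=\frac{\{R_+,\partial_\omega R_+\}(X)}{R_+(x_c)^2}-\int_{x_c}^X(\partial_\omega\Pi)\,U^2\,\td s .
\]
The first term and the integral over $x\ge x_*/2$ are exponentially small. For $x\le x_*/2$ we have $\partial_\omega\Pi=O(\xi)$ and $\partial_\omega\Pi\to-2\lambda^2\xi/\kappa$. By dominated convergence the right side converges uniformly in $\beta$. This proves the second assertion.

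It remains to expand the action. On $[x_c,x_*/2]$, \eqref{Pi} gives
\[
\sqrt\Pi=\omega xv-\frac{\kappa\beta(1+x)+\rho nx}{v}+O(\xi^{-1}).
\]
The first two terms, integrated over $[x_*/2,x_*]$, also give $S(x_*/2,x_3)$ up to $o(1)$. Indeed the zero at $x_*$ is simple, so $\omega^{-1}S(x_*/2,x_3)$ is a $C^1$ function of $(\omega^{-1},\beta)$ and may be differentiated under the integral sign. For fixed $\xi$, \eqref{integrals} now yields
\[
2S(x,x_3)=\A\omega-\xi-\beta\log\frac{4\kappa^3\omega}{\nu\xi}-n\log\frac{\rho+\kappa}{\rho-\kappa}+O(\xi^{-1})+o(1).
\]
Insert this in \eqref{LG} and use $|R_+(x_c)|=|R_+(x)|/|U(x)|$. We obtain
\[
\frac{|R_+(x_c)|}{Zw_+(\xi_c)}=\frac{\xi^{(\beta-1)/2}e^{-\xi/2}}{w_+(\xi)}\big(1+O(\xi^{-1})+o(1)\big).
\]
Letting $\ell\to\infty$ and then $\xi\to\infty$ proves \eqref{Z}. The last assertion follows from the expansion at $x=x_c$, since $\Pi$ is bounded for $x\le x_c$.
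\end{proof}

\subsection{Frequencies and widths}
Put $\eta=e^{-\sqrt\ell}$. From now on $p$ runs over the finite, possibly empty, set of indices with $\beta_p<N_0$.

\begin{prop}\label{prop:width}
For large $\ell$ the window contains frequencies
\begin{equation}\label{freq}
\omega_p=\frac{\ell+1}{\lambda}+\frac{\kappa\beta_p+\rho n}{\lambda^2}+O(\ell^{-1})
\end{equation}
with the following properties, where
\begin{equation}\label{width}
\gamma_p=\frac{\kappa}{\lambda^2\,p!\,(p+|n|)!}\Big(\frac{4\kappa^3\omega_p}{\nu}\Big)^{\beta_p}\Big(\frac{\rho+\kappa}{\rho-\kappa}\Big)^ne^{-\A\omega_p}.
\end{equation}
\begin{enumerate}
\item On the window, $|\W|\ge\ell^{-C}e^{\A\omega/2}\min(1,\min_p|\omega-\omega_p|)$.
\item For $|\omega-\omega_p|\le2\eta$ we have $|\W|^2=(1+o(1))\,c_p\big((\omega-\omega_p)^2+\gamma_p^2\big)$, with $c_p>0$ independent of $\omega$.
\item At $\omega=\omega_p$ we have $|R_0|+|\dot R_0|\le Ce^{-c\xi}$ for $x\le x_*/2$.
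\end{enumerate}
\end{prop}

\begin{proof}
Consider the real function $F(\omega)=(R_0\Re\dot U-\dot R_0)(x_c)$. By \eqref{flux},
\begin{equation}\label{WF}
\W=R_+(x_c)\Big(F+i\,\frac{R_0(x_c)}{|R_+(x_c)|^2}\Big).
\end{equation}
By Lemma \ref{lem:wkb} and \eqref{kummer}, $F$ converges in $C^1$, as a function of $\beta$, to $-2|n|!/(\Gamma(\alpha)w_+(\xi_c))$. So $F$ has exactly one zero $\omega_p$ with $\beta=\beta_p+o(1)$ for each $p$, and $|F|\ge c\min(1,\min_p|\omega-\omega_p|)$. With \eqref{Z} this gives (1). At $\omega_p$ we have $R_0=R_0(x_c)\Re U$, which gives (3).

We need a rate for the convergence of $\beta(\omega_p)$, because $\beta$ is an exponent in \eqref{Z}. Let $w$ be the model solution $w_0$ at $\beta_p$, and take $\omega=\omega_p$. By \eqref{scaled},
\[
P_\omega w=-2(\beta-\beta_p)\xi w+O(\ell^{-1}\xi e^{-\xi/3})\qquad\text{for }x\le x_*/2 .
\]
Green's identity and (3) show that $\int_{x\le x_*/2}R_0P_\omega w\,\td s$ is exponentially small. Therefore
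\[
(\beta-\beta_p)\Big(\int_0^\infty w^2\,\td\xi+o(1)\Big)=O(\ell^{-1}).
\]
Thus $\beta(\omega_p)=\beta_p+O(\ell^{-1})$. Solving the definition of $\beta$ for $\omega$ gives \eqref{freq}.

For $|\omega-\omega_p|\le2\eta$ the quantities $|R_+(x_c)|$, $R_0(x_c)$ and $\partial_\omega F$ are constant up to factors $1+o(1)$. So \eqref{WF} has the form stated in (2), with width
\[
\frac{R_0(x_c)}{|R_+(x_c)|^2\,\partial_\omega F}
=(1+o(1))\,\frac{w_0(\xi_c)}{Z^2w_+(\xi_c)^2}\cdot\frac{\kappa\,w_+(\xi_c)}{\lambda^2(-1)^pp!\,|n|!}.
\]
By \eqref{laguerre} and \eqref{Z}, this is $(1+o(1))\gamma_p$.
\end{proof}

\subsection{The exponential decay law}
Let $0\le\psi_p\le1$ be smooth, equal to $1$ for $|\omega-\omega_p|\le\eta$ and to $0$ for $|\omega-\omega_p|\ge2\eta$, with $|\psi_p'|\le C/\eta$. Let $\mu_p$ be the probability measure proportional to $\psi_p\,\omega^{-1}|\W|^{-2}\td\omega$, and put
\[
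\theta_p(t)=\int e^{-it\omega}\,\td\mu_p(\omega).
\]

\begin{prop}\label{prop:law}
At points of the window whose distance from every $\omega_p$ is at least $\eta$,
\begin{equation}\label{offres}
\G\le\ell^C\eta^{-1}e^{\A\omega/2}.
\end{equation}
Moreover, uniformly in $t\ge0$,
\begin{gather}
\norm{e^{-itH}\psi_p(H)\ff-\theta_p(t)\psi_p(H)\ff}_\loc\le\ell^C\eta^{1/2}\norm\ff,\label{rankone}\\
1-|\theta_p(t)|^2=(1+o(1))\big(1-e^{-2\gamma_pt}\big)+O(\eta).\label{law}
\end{gather}
\end{prop}

\begin{proof}
By (a) and Lemma \ref{lem:transfer}, $|R_0|\le\ell^Ce^{S(1/X,x)}$ on $[1/X,X]$. Variation of constants gives the same bound for $\partial_\omega R_0$, because $S(\cdot,\cdot)$ is additive. By Lemma \ref{lem:wkb}, therefore,
\[
|R_0|+|\partial_\omega R_0|\le\ell^Ce^{\A\omega/2}\qquad\text{for }x\le X .
\]
Proposition \ref{prop:width}(1) now gives $N\le\ell^C\eta^{-1}$ at the points in question. Since $2S\le\A\omega$, this proves \eqref{offres}.

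Put $\mathbf R_\omega=(R_0,-i\omega R_0)$, so that $\ee_\omega=\mathbf R_\omega/\W$. By \eqref{cacc},
\[
\norm{\mathbf R_\omega-\mathbf R_{\omega_p}}_\loc\le\ell^Ce^{\A\omega/2}|\omega-\omega_p|
\]
on the support of $\psi_p$. Dividing by $\W$ gives $\norm{\ee_\omega-\mathbf R_{\omega_p}/\W(\omega)}_\loc\le\ell^C$. In formula \eqref{stone} for $e^{-itH}\psi_p(H)\ff$, replace both occurrences of $\ee_\omega$ by $\mathbf R_{\omega_p}/\W(\omega)$. By Lemma \ref{lem:eigen} the error is at most
\[
\ell^C\norm\ff\int\psi_p\,(1+N)\,\td\omega\le\ell^C\eta^{1/2}\norm\ff .
\]
After the replacement, the integral at time $t$ is exactly $\theta_p(t)$ times the integral at time $0$. This proves \eqref{rankone}.

Let $\mathcal C$ be the Cauchy distribution with centre $\omega_p$ and width $\gamma_p$. Its Fourier transform has modulus $e^{-\gamma_pt}$, and $\int(1-\psi_p)\,\td\mathcal C=O(\gamma_p/\eta)=O(\eta)$. By Proposition \ref{prop:width}(2), $\td\mu_p=(1+o(1))\psi_p\,\td\mathcal C$. Now
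\[
1-|\theta_p(t)|^2=\iint\big(1-\cos t(\omega-\omega')\big)\,\td\mu_p(\omega)\,\td\mu_p(\omega').
\]
The integrand is nonnegative, so a relative error in the density causes only a relative error in the integral. This proves \eqref{law}.
\end{proof}

\section{The uniform energy decay rate}\label{sec:rate}

Put $L=\log t$. We must show that $\A D_k(t)^{-1/2k}=\tau+\mathcal P(\tau)+o(1)$.

For a mode of \S\ref{sec:bolt}, write $z=\A\omega_p$. We call the mode \emph{fundamental} if $n=p=0$. In that case $\ell$ is even, and by \eqref{freq} the values of $z$ approach the successive points of $\mathcal Z$. Since $\nu\lambda^2=\rho$, formula \eqref{width} gives
\begin{equation}\label{ratio}
\frac{z\gamma_pt}{k}=\mathsf r\,\frac{z^2}{L^2}\,e^{\tau-z},
\end{equation}
where $\mathsf r=1$ for a fundamental mode and $\mathsf r\ge c\ell$ for the others. If $z=(1+o(1))L$ and $\gamma_pt\le L^{-1/2}$, then \eqref{law} and \eqref{ratio} give
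\begin{equation}\label{expand}
z\,|\theta_p(t)|^{-1/k}=z+(1+o(1))\,\mathsf r\,e^{\tau-z}+o(1).
\end{equation}

\subsection{Quasimodes and the lower bound}
Choose $x_0<x_*/2$ with $\{x\le x_0\}\subset K\cap\Omega$. Let $\chi(x)$ be a smooth cutoff which is supported in this set and equals $1$ near the bolt. As in \cite{HS,GK}, we form quasimodes by truncation. For large even $\ell$, take the fundamental mode and let $\Phi_\ell$ be the solution with data
\[
\ff_\ell=\chi\mathbf R_{\omega_0}/\norm{\chi\mathbf R_{\omega_0}} .
\]
The denominator is bounded below, since $R_0\to w_0$ for bounded $\xi$. The vector $(H-\omega_0)\ff_\ell$ is supported in $\operatorname{supp}\chi'$. By Proposition \ref{prop:width}(3) and \eqref{radial}, $\norm{H^i(H-\omega_0)\ff_\ell}=O(e^{-c\ell})$ for each $i$. Hence
\[
\mathcal E_k[\Phi_\ell]=\omega_0^{2k}\big(1+O(\ell^{-2})\big),\qquad \norm{(1-\psi_0(H))\ff_\ell}=O(\eta^{-1}e^{-c\ell}).
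\]
Since $\norm{\ff_\ell}_\loc=1$, estimate \eqref{rankone} gives, for all $t\ge0$,
\begin{equation}\label{quasi}
E_\Omega[\Phi_\ell](t)^{1/2}\ge\norm{e^{-itH}\ff_\ell}_\loc\ge|\theta_0(t)|-\ell^C\eta^{1/2}.
\end{equation}

Given $t$, take the $\ell$ which corresponds to a minimizing point in the definition of $\mathcal P(\tau)$. Then $z=\tau+O(1)$, and $\gamma_0t=O(L^{-1})$ by \eqref{ratio}. From \eqref{expand} and \eqref{quasi} we conclude that
\begin{equation}\label{lower}
\A D_k(t)^{-1/2k}\le\tau+\mathcal P(\tau)+o(1).
\end{equation}

\subsection{The upper bound}
Now choose $x_0$ with $K\cup\Omega\subset\{x\le x_0\}$. By orthogonality it is enough to prove a bound in each sector, uniformly in the sector. If $\ell>L^2$, then Lemma \ref{lem:soft} and conservation of energy give
\begin{equation}\label{bigell}
\norm{e^{-itH}\ff}_\loc\le CL^{-2k}\norm{H^k\ff},
\end{equation}
which is more than we need. For the other sectors we replace the evolution by a spectral multiplier.

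\begin{prop}\label{prop:mult}
For large $t$ and each sector with $\ell\le L^2$, there is a function $m_t$ on $\mathbb R$ such that
\begin{equation}\label{mult}
\norm{e^{-itH}\ff-m_t(H)\ff}_\loc\le CL^{-k-3}\norm\ff .
\end{equation}
It satisfies $|m_t|\le1$, vanishes for $|\omega|<L/(3\A)$, and obeys
\begin{equation}\label{multbound}
|m_t(\omega)|\le\left(\frac{\A|\omega|}{\tau+\mathcal P(\tau)-o(1)}\right)^k .
\end{equation}
The constant $C$ and the term $o(1)$ are independent of the sector.
\end{prop}

\begin{proof}
We construct $m_t$ for $\omega>0$; negative frequencies follow by conjugation. Let $C_0$ be an exponent that is valid in Lemma \ref{lem:eigen} and Proposition \ref{prop:nonres}. It depends only on $k$. Apply Lemma \ref{lem:action} with $m=2C_0+k+6$ to fix a noninteger $N_0>1$. Put $\Lambda=(L+3\log L)/\A$.

We use three smooth cutoffs with values in $[0,1]$.
\begin{itemize}
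\item $\psi_{\rm lo}$ equals $1$ for $\omega\le L^{-k-3}$ and $0$ for $\omega\ge2L^{-k-3}$.
\item $\psi_{\rm hi}$ equals $0$ for $\omega\le\Lambda$ and $1$ for $\omega\ge\Lambda+1$.
\item $\psi_{\rm res}=\sum_p\psi_p$ if $|n|\le N_0$ and the window meets $[L/(2\A),\Lambda+1]$. Otherwise $\psi_{\rm res}=0$ and sums over $p$ are empty.
\end{itemize}
When $\psi_{\rm res}\neq0$, $\ell$ is comparable to $L$ and $L/3+1\le z\le L+4\log L$. Only finitely many pairs $(n,p)$ occur, so the estimates of \S\ref{sec:bolt} are uniform. For $\omega>0$ we have
\[
1=\psi_{\rm lo}+\psi_{\rm res}+(1-\psi_{\rm res})\psi_{\rm hi}+\psi,\qquad \psi=(1-\psi_{\rm lo})(1-\psi_{\rm res})(1-\psi_{\rm hi}).
\]
Define
\[
m_t=\sum_p\theta_p(t)\psi_p+e^{-it\omega}(1-\psi_{\rm res})\psi_{\rm hi}.
\]
This is bounded by $1$ and has the stated support.

We first prove \eqref{mult}. Lemma \ref{lem:soft} controls the contribution of $\psi_{\rm lo}$, and \eqref{rankone} controls that of $\psi_{\rm res}$. To $\psi$ we apply Proposition \ref{prop:nonres}. We can arrange that $|\psi'|\le t^{o(1)}$. On the support of $\psi$ we have $e^{\A\omega}\le CtL^3$, and there are three cases.
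\begin{itemize}
\item If $\omega\le L/(2\A)$, then $\G\le L^{C_0}t^{1/2}$ by Lemmas \ref{lem:action} and \ref{lem:eigen}.
\item If $\omega>L/(2\A)$ and $\max(|n|,|\beta|)>N_0$, the same lemmas give $\G\le CL^{C_0+3-m}t$.
\item In the remaining case $\omega$ lies in the window, at distance at least $\eta$ from each $\omega_p$. Then $\G\le t^{1/2+o(1)}$ by \eqref{offres}.
\end{itemize}
In all cases $L^{C_0}t^{-1}\G\le CL^{-k-3}$, and \eqref{mult} follows.

We turn to \eqref{multbound}. Note that $\A\Lambda\ge\tau+\mathcal P(\tau)$ for large $t$, and that $|m_t|$ is at most a convex combination of the $|\theta_p(t)|$ and $\psi_{\rm hi}$. It is therefore enough to show that each mode satisfies
\begin{equation}\label{claim}
z\,|\theta_p(t)|^{-1/k}\ge\tau+\mathcal P(\tau)-o(1).
\end{equation}
If $z\le L$, then $\gamma_pt\ge cL$ by \eqref{ratio}. So $\theta_p(t)=o(1)$ by \eqref{law}, and \eqref{claim} holds because $z\ge L/3$. If $z>L$ and $\gamma_pt>L^{-1/2}$, then $|\theta_p(t)|^2\le1-L^{-1/2}$. The left side of \eqref{claim} is then at least $L+cL^{1/2}$, which suffices.

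In the remaining case \eqref{expand} applies. For a mode that is not fundamental, it gives the lower bound
\[
z+\tfrac12\mathsf r\,e^{\tau-z}-o(1)\ge\tau+\log(\mathsf r/2),
\]
which suffices since $\mathsf r\to\infty$. For a fundamental mode, $z$ is within $o(1)$ of $\mathcal Z$. Then \eqref{claim} follows from \eqref{expand}, the definition of $\mathcal P$ and its uniform continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\norm{m_t(H)\ff}_\loc\le\norm{m_t(H)\ff}$. So Proposition \ref{prop:mult}, the spectral theorem and \eqref{bigell} give
\[
D_k(t)^{1/2}\le\left(\frac{\A}{\tau+\mathcal P(\tau)-o(1)}\right)^k+CL^{-k-3}.
\]
The last term can be absorbed in the $o(1)$. Together with \eqref{lower}, this proves \eqref{main}.
\end{proof}

\subsection{Individual solutions}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $\ff$ now be any smooth data supported in $K$. Summing \eqref{bigell} and \eqref{mult} over the sectors gives, for large $t$,
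\[
E_\Omega[\Phi](t)\le2\norm{1_{\{|H|\ge L/(3\A)\}}\ff}^2+CL^{-2k-2}\mathcal E_k[\Phi].
\]
Integrate against $L^{2k-1}\td L$. By the spectral theorem and Fubini's theorem, the first term contributes at most $C\norm{H^k\ff}^2$. The second term is integrable, and bounded times are covered by conservation of energy. The estimate extends to $\mathcal X_k$ by density.

For the converse, let $t_i=\exp(2^i\A/(4\lambda))$ and $\ell_i=2^i$. By \eqref{freq} and \eqref{width}, the fundamental mode with $\ell=\ell_i$ has $\gamma_0t_{i+1}\to0$. Take $x_0$ as in the proof of the lower bound. By \eqref{law} and \eqref{quasi} there is $i_0$ such that, for $i\ge i_0$ and $0\le t\le t_{i+1}$, the solution $\Phi_{\ell_i}$ has energy at least $1/2$ in $\{x\le x_0\}$. Put
\[
\Phi=\sum_{i\ge i_0}\sqrt{2h(t_i)}\;\Phi_{\ell_i}.
\]
The terms lie in different sectors and $h$ is nonincreasing, so
\[
\mathcal E_k[\Phi]\le C\sum_i2^{2ki}h(t_i)\le C\sum_i\int_{t_{i-1}}^{t_i}h(t)(\log t)^{2k-1}\frac{\td t}{t}<\infty .
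\]
For $t\in[t_i,t_{i+1}]$, orthogonality in $\{x\le x_0\}$ gives $E_\Omega[\Phi](t)\ge h(t_i)\ge h(t)$.
\end{proof}

\end{document}
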